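\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title[A sharp jet bound for distinguished curves]{A sharp jet bound for distinguished curves in parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap, Slov\'ak and \v Z\'adn\'\i k proved that the generalized geodesics of a $|k|$--graded parabolic geometry are determined by their $(k+2)$--jet in a point. We lower the order to $k+1$ for all gradings of all real forms of the classical Lie algebras and of $G_2$, and for all semisimple Lie algebras if $k\le2$. For every $k$, this bound is attained. For an arbitrary parabolic geometry, including the remaining exceptional ones, we show that only finitely many geodesics share a $(k+1)$--jet. We also give refined bounds for geodesics with generators in $\g_{-k}\oplus\dots\oplus\g_{-j}$.
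\end{abstract}

\maketitle

A parabolic geometry of type $(G,P)$ carries a natural family of parametrized curves, the \emph{generalized geodesics}. Conformal circles and the chains of CR geometry are the best known instances. In contrast to affine geodesics, such a curve is usually not fixed by its initial velocity, and it is a basic question how many derivatives are needed.

The answer is expressed through the grading $\g=\g_{-k}\oplus\dots\oplus\g_k$ associated to $P$. \v Cap, Slov\'ak and \v Z\'adn\'\i k showed that the $(k+2)$--jet always suffices \cite[Proposition 2.5]{CSZ}, and remarked that this estimate is not sharp. They improved it for geodesics generated by elements of a single component $\g_{-j}$. Within that class the $r$--jet suffices if $rj\ge k+1$, see \cite[Theorem 4.3]{CSZ}. Accounts of this theory are in \cite{Z} and \cite[Section 5.3]{CS}. Later work deals with preferred parametrizations \cite{ES}, with equations for unparametrized geodesics \cite{DZ}, and with a description by Weyl structures \cite{H}. To our knowledge, $k+2$ has remained the best general bound for the family of all geodesics when $k\ge2$.

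Our main result, Theorem \ref{main}, is that \emph{every generalized geodesic is determined by its $(k+1)$--jet, provided that $k\le2$ or that all simple ideals of $\g_\CC$ are classical or of type $G_2$.} The order $k+1$ is optimal for all gradings of $\mathfrak{sl}(n,\R)$ and for all minimal parabolic subalgebras covered by the theorem. Theorem \ref{finite} needs no assumption on $\g$ and says that only finitely many geodesics have a given $(k+1)$--jet. For $F_4$, $E_6$, $E_7$ and $E_8$ with $k\ge3$, we have not been able to decide whether there is always at most one.

The arguments of \cite{CSZ} for $\g_{-j}$ start from the fact that two such geodesics with a common velocity can be written with the same generator. This fails for inhomogeneous generators. We keep the reduction to the homogeneous model and the jet criterion from \cite{CSZ}, which are recalled in Section \ref{s1}. In Section \ref{s2} we compare the two geodesics inside a representation of $\g$, where their quotient solves a linear differential equation with constant coefficients. This settles the types $A$ and $C$. For the orthogonal algebras and $G_2$ it can miss the bound by one, and that order is recovered in Section \ref{s3}. Section \ref{s4} contains the results for arbitrary $\g$ and the proof of the main theorem. The last section gives the lower bounds.

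\section{Basic notions}\label{s1}

\subsection{Gradings and geodesics}\label{geod}
Let $(\mathcal G\to M,\omega)$ be a parabolic geometry of type $(G,P)$; see \cite{CS} for background. The real semisimple Lie algebra $\g$ has a $|k|$--grading with $\p=\g_0\oplus\dots\oplus\g_k$. We call $k$ the \emph{depth}. We write $E$ for the grading element, so $\ad_E$ acts on $\g_i$ by multiplication by $i$. For $1\le j\le k$ put
$$
\p_+=\g_1\oplus\dots\oplus\g_k,\qquad \n_j=\g_{-k}\oplus\dots\oplus\g_{-j},\qquad \n=\n_1 .
$$
For a $G_0$--invariant subset $A\subseteq\n$, a \emph{geodesic of type $\C_A$} is the projection to $M$ of an integral curve of a vector field $\omega^{-1}(X)$ with $X\in A$. If no type is mentioned, then $A=\n$. We consider curves as germs at $t=0$. Geodesics of a given type are \emph{determined by their $r$--jet} if any two of them with the same $r$--jet at $0$ agree.

Fix $x\in M$ and a point of $\mathcal G$ over $x$. By \cite[Sections 1 and 2]{CSZ}, development identifies the geodesics of type $\C_A$ starting at $x$ with the curves
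$$
c^{b,X}(t)=b\exp(tX)P=\exp(t\Ad_bX)P,\qquad b\in\exp\p_+,\ X\in A,
$$
in $G/P$. Two geodesics have the same $r$--jet if and only if their developments do. So we only have to work on $G/P$.

\subsection{Comparing two curves}\label{crit}
The following criterion is contained in \cite[2.2--2.4]{CSZ}.

\begin{lem*}
For $X,Y\in\g$, the curves $\exp(tX)P$ and $\exp(tY)P$ have the same $r$--jet at $0$ if and only if $\ad_X^i(Y-X)\in\p$ for $0\le i<r$. They coincide if and only if this holds for all $i$.
\end{lem*}
\begin{proof}
Equality of the $r$--jets means that $u(t)=\exp(-tX)\exp(tY)$ has the $r$--jet of a curve in $P$. Equivalently, the Taylor coefficients of order less than $r$ of its right logarithmic derivative $e^{-t\ad_X}(Y-X)$ lie in $\p$. The second claim follows by analyticity.
\end{proof}

\subsection{The algebraic problem}\label{alg}
After a left translation, two geodesics of type $\C_{\n_j}$ become $c^{e,X}$ and $c^{\exp Z,\tilde X}$ with $X,\tilde X\in\n_j$ and $Z\in\p_+$. We shall use the notation
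$$
Y=e^{\ad_Z}\tilde X,\qquad W_i=(-\ad_X)^i(Y-X).
$$
By Lemma \ref{crit}, geodesics of type $\C_{\n_j}$ are determined by their $r$--jet if and only if, for all such $X,\tilde X,Z$,
\begin{equation}\label{goal}
W_0,\dots,W_{r-1}\in\p\quad\Longrightarrow\quad W_i\in\p\ \text{ for all } i .
\end{equation}
This holds for $\g$ if it holds for the complexification $\g_\CC$. The simple ideals of $\g_\CC$ are graded of depth at most $k$, and \eqref{goal} can be checked on each of them separately. For upper bounds we may therefore assume that $\g$ is complex and simple.

\section{Jets and representations}\label{s2}

\subsection{A curve of matrices}\label{matrix}
Let $\g$ be complex simple and let $V$ be a nontrivial irreducible finite dimensional representation. We view $\g$ as a subalgebra of $\End V$. The \emph{width} $K$ of $V$ is the difference between the largest and the smallest eigenvalue of $E$ on $V$. The eigenspaces of $\ad_E$ make $\End V$ into a graded associative algebra with degrees in $\{-K,\dots,K\}$. The sum $\PP$ of the components of nonnegative degree is an associative subalgebra, and $\PP\cap\g=\p$.

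For $X,\tilde X,Z$ as in \ref{alg}, define a polynomial curve in $\End V$ by
$$
U(t)=e^{-tX}e^Ze^{t\tilde X}=e^{-tX}e^{tY}e^Z=\sum_{n\ge0}\frac{t^n}{n!}U_n .
$$
The first expression gives
\begin{equation}\label{lin}
U_n=D^n(e^Z),\qquad\text{where } D\phi=\phi\tilde X-X\phi .
\end{equation}
The second one gives $U'(t)=\bigl(\sum_i\frac{t^i}{i!}W_i\bigr)U(t)$, that is,
\begin{equation}\label{rec}
U_{n+1}=\sum_{i=0}^n\binom ni W_iU_{n-i}.
\end{equation}
Since $U_0=e^Z$ is invertible in the algebra $\PP$, induction on $r$ using \eqref{rec} proves:

\begin{lem*}
We have $W_0,\dots,W_{r-1}\in\p$ if and only if $U_0,\dots,U_r\in\PP$.
\end{lem*}

The operator $D$ lowers degrees whether or not $X$ equals $\tilde X$. This leads to our first estimate.

\begin{prop}\label{width}
If $\g$ has a representation $V$ as above of width $K$, and $rj>K$, then \eqref{goal} holds.
\end{prop}
\begin{proof}
The operator $D$ lowers degrees by at least $j$. By \eqref{lin}, all components of $U_r$ thus have degree at most $K-rj<0$. If $W_0,\dots,W_{r-1}\in\p$, then also $U_r\in\PP$, so $U_r=0$. Then $U_n=D^{n-r}U_r=0$ for all $n\ge r$, and Lemma \ref{matrix} shows that all $W_i$ lie in $\p$.
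\end{proof}

\subsection{Standard representations}\label{standard}
Choose a Cartan subalgebra containing $E$ and simple roots $\alpha_i$ with $\alpha_i(E)\in\{0,1\}$. Then $k=\theta(E)$ for the highest root $\theta$. We use Bourbaki's numbering and let $V$ be the first fundamental representation.

For $\mathfrak{sl}(V)$ and $\mathfrak{sp}(V)$, the highest and the lowest weight of $V$ differ by $\theta$. Hence $K=k$.

For $B_n$ with $n\ge3$ and $D_n$ with $n\ge4$, they differ by $2e_1=\theta+\alpha_1$. For the seven dimensional representation of $G_2$ they differ by $4\alpha_1+2\alpha_2$, which again is $\theta+\alpha_1$. So $K=k+\alpha_1(E)$ in these three cases, and we call the grading \emph{critical} if $\alpha_1(E)=1$. In all three cases $V$ has an invariant nondegenerate symmetric bilinear form. Every weight other than the highest arises from the highest one by subtracting $\alpha_1$ and possibly further simple roots. Thus, for a critical grading, the two extreme eigenspaces of $E$ in $V$ are one dimensional.

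Applying Proposition \ref{width} to each simple ideal, we obtain:

\begin{thm*}
Let $\g$ be a real $|k|$--graded semisimple Lie algebra such that all simple ideals of $\g_\CC$ are classical or of type $G_2$. Then geodesics of type $\C_{\n_j}$ are determined by their $r$--jet if $rj\ge k+2$. If none of the ideals is critically graded, then $rj\ge k+1$ suffices.
\end{thm*}

For these algebras, the second statement extends the bound of \cite[Theorem 4.3]{CSZ} from $\g_{-j}$ to all of $\g_{-k}\oplus\dots\oplus\g_{-j}$.

\section{The critical gradings}\label{s3}

For a critical grading we need \eqref{goal} with $j=1$ and $r=K$, and the degree count no longer forces $U_K$ to vanish. We shall show that if $U(t)$ leaves $\PP$, then its component of lowest degree has rank one. This will contradict the orthogonality of $U(t)$.

\subsection{Some linear algebra}\label{rank}
Let $S=S_0\oplus\dots\oplus S_K$ and $T=T_0\oplus\dots\oplus T_K$ be complex vector spaces, where $K\ge1$ and $\dim S_0=\dim T_0=1$. We refer to the index as the \emph{level}, and give $S_a\otimes T_b$ the level $a+b$. Let $A\in\End S$ and $B\in\End T$ strictly raise levels; they need not be homogeneous. Put $D=A\otimes1+1\otimes B$.

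\begin{lem*}
Let $\phi\in S\otimes T$. Suppose that $D^{K-1}\phi$ and $D^K\phi$ have no components of level greater than $K$, and that $D^{K+1}\phi\ne0$. Then there are nonzero $p\in S_\alpha$ and $q\in T_\beta$, with $K<\alpha+\beta\le2K$, such that for all $n\ge K$
$$
D^n\phi=c_n\,p\otimes q+(\text{terms of level less than }\alpha+\beta).
$$
Here $c_n\in\CC$ and $c_{\alpha+\beta}\ne0$.
\end{lem*}
\begin{proof}
Since $D$ raises levels, the nonzero element $D^K\phi$ has level exactly $K$. Hence the level zero component of $\phi$ is nonzero. As $S_0$ and $T_0$ are lines, there are $v\in S_0\oplus S_1$ and $w\in T_0\oplus T_1$ such that $\phi-v\otimes w$ only involves levels at least two. Write
$$
A^av=p_a+p_a^++\dots,\qquad B^bw=q_b+q_b^++\dots,
$$
where $p_a\in S_a$, $p_a^+\in S_{a+1}$, $q_b\in T_b$, $q_b^+\in T_{b+1}$, and the dots have higher level. Put $q^+_{-1}=0$. The vector $p_{a+1}$ is the component of $Ap_a$ in $S_{a+1}$. So there is $\alpha\le K$ such that $p_a\ne0$ exactly for $0\le a\le\alpha$. Define $\beta$ in the same way from the $q_b$.

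Modulo levels at least $n+2$, the binomial formula gives
\begin{equation}\label{binom}
D^n\phi\equiv\sum_{a+b=n}\binom na\bigl(p_a\otimes q_b+p_a^+\otimes q_b+p_a\otimes q_b^+\bigr).
\end{equation}
By hypothesis this is an equality for $n=K-1$. For $n=K$ the hypothesis gives
\begin{equation}\label{top}
D^K\phi=\sum_{a+b=K}\binom Ka p_a\otimes q_b .
\end{equation}
In particular, the component of $D^K\phi$ in $S_{a+1}\otimes T_b$ vanishes for $a+b=K$, so
$$
\binom Ka p_a^+\otimes q_b+\binom K{a+1}p_{a+1}\otimes q_{b-1}^+=0 .
$$
Since $q_b\ne0$ for $b\le\beta$, we conclude that
\begin{equation}\label{plus}
p_a^+\in\CC p_{a+1}\qquad\text{for } K-\beta\le a\le K .
\end{equation}

\noindent\textbf{Claim}: The span $L$ of the vectors $p_a$ with $a\ge K-\beta$ is invariant under $A$.

Let $0\le b<\beta$ and put $a=K-1-b$, so $K-\beta\le a\le K-1$. By \eqref{binom}, the component of $D^{K-1}\phi$ in $S\otimes T_b$ is
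$$
\Theta_b=\binom{K-1}a(p_a+p_a^+)\otimes q_b+\binom{K-1}{a+1}p_{a+1}\otimes q_{b-1}^+ .
$$
By \eqref{plus}, $\Theta_b\in L\otimes T$. The component of $D^K\phi=D(D^{K-1}\phi)$ in $S\otimes T_b$ lies in $L\otimes T$ by \eqref{top}. It is the sum of $(A\otimes1)\Theta_b$ and of components of the elements $(1\otimes B)\Theta_c$ with $c<b$, and the latter lie in $L\otimes T$ as well. Therefore
$$
(A\otimes1)\Theta_b\in L\otimes T .
$$
Now suppose that $Ap_{a+1}\in L$. Then $Ap_a^+\in L$ by \eqref{plus}, and the last formula reduces to $Ap_a\otimes q_b\in L\otimes T$. Hence $Ap_a\in L$. Since $Ap_K=0$, the claim follows by descending induction on $a$.

By symmetry, the span $\tilde L$ of the $q_b$ with $b\ge K-\alpha$ is invariant under $B$. The nonzero terms in \eqref{top} have $a\le\alpha$ and $b\le\beta$, so they lie in $L\otimes\tilde L$. Hence $D^n\phi\in L\otimes\tilde L$ for all $n\ge K$. The highest level occurring in $L\otimes\tilde L$ is $\alpha+\beta$, and the part of that level is spanned by $p_\alpha\otimes q_\beta$. From $D^{K+1}\phi\ne0$ we get $\alpha+\beta>K$. Finally, for $p=p_\alpha$ and $q=q_\beta$, formula \eqref{binom} shows that $c_{\alpha+\beta}=\binom{\alpha+\beta}\alpha$.
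\end{proof}

\begin{prop}\label{critical}
For a critical $|k|$--grading, \eqref{goal} holds with $j=1$ and $r=k+1$.
\end{prop}
\begin{proof}
Let $V$ be as in \ref{standard}, so $K=k+1$. Write $V_\lambda$ for the eigenspaces of $E$, and put
$$
S=V,\quad S_a=V_{K/2-a},\qquad T=V^*,\quad T_b=(V_{b-K/2})^* .
$$
Under $\End V=S\otimes T$, level $\ell$ corresponds to degree $K-\ell$. The operator $D$ from \eqref{lin} is $A\otimes1+1\otimes B$ with $A=-X$ and $B\xi=\xi\circ\tilde X$. So we are in the setting of \ref{rank}.

Assume that $W_0,\dots,W_k\in\p$. Then $U_0,\dots,U_K\in\PP$, and it suffices to prove that $U_{K+1}=0$. Suppose that this fails. Apply Lemma \ref{rank} to $\phi=e^Z$, and put $s=\alpha+\beta-K>0$ and $R=p\otimes q$. The components $U_{[d]}(t)$ of degree $d$ of $U(t)$ then satisfy
$$
U_{[d]}=O(t^{K+1})\ \text{ for } d<0,\qquad U_{[d]}=0\ \text{ for } d<-s,\qquad U_{[-s]}(t)=f(t)R .
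$$
Here $f$ is a nonzero polynomial whose order $m$ of vanishing at $0$ satisfies $m\le\alpha+\beta\le2K$. Moreover $U_{[0]}(0)=1$.

Let $\dagger$ denote the adjoint with respect to the invariant symmetric form on $V$. It preserves degrees because $E^\dagger=-E$. The component of degree $-s$ of the identity $U(t)^\dagger U(t)=1$ reads
$$
f\,\bigl(U_{[0]}^\dagger R+R^\dagger U_{[0]}\bigr)+\sum_{0<d<s}U_{[-d]}^\dagger U_{[d-s]}=0 .
$$
The sum is $O(t^{2K+2})$. Taking the coefficient of $t^m$, we get $R+R^\dagger=0$. This is impossible, since $R$ has rank one and a skew symmetric endomorphism has even rank.
\end{proof}

\section{Arbitrary parabolic geometries}\label{s4}

\subsection{The adjoint representation}\label{adjoint}
The adjoint representation has width $2k$, so Proposition \ref{width} gives little in this case. However, $U(t)$ now consists of Lie algebra automorphisms, and this yields an estimate for all $\g$.

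\begin{prop*}
For any $|k|$--graded semisimple Lie algebra, geodesics of type $\C_{\n_j}$ are determined by their $r$--jet if $(2r+1)j>3k$.
\end{prop*}
\begin{proof}
We may take $\g$ complex simple and $V=\g$. Assume $W_0,\dots,W_{r-1}\in\p$. By \eqref{rec}, $U_{2r+1}$ is a linear combination of products $W_{i_1}\cdots W_{i_l}e^Z$ in $\End V$ with $\sum_\nu(i_\nu+1)=2r+1$. In each product at most one index is $\ge r$, so at most one factor lies outside $\PP$. Hence $U_{2r+1}$ only involves degrees $\ge-k$. By \eqref{lin} it only involves degrees $\le2k-(2r+1)j<-k$. So $U_{2r+1}=0$, and $U(t)$ is a polynomial of degree at most $2r$ in $t$.

Suppose that some $U_n$ is not in $\PP$. Let $\sigma$ be the maximum of $d/n$ over all $n$ and $d>0$ such that $U_n$ has a nonzero component of degree $-d$. All these $n$ exceed $r$. By the choice of $\sigma$, the limit
$$
\lim_{\lambda\to0^+}\lambda^{\ad_E}\,U(\lambda^\sigma t)\,\lambda^{-\ad_E}=1+\Psi(t)
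$$
exists. Here $\Psi$ is a nonzero polynomial of degree at most $2r$, which is divisible by $t^{r+1}$ and whose coefficients lower the grading. As a limit of automorphisms, $1+\Psi(t)$ preserves brackets, so
$$
\Psi[a,b]=[\Psi a,b]+[a,\Psi b]+[\Psi a,\Psi b]\qquad\text{for all } a,b\in\g .
$$
Let $t^m\Delta$ be the lowest order term of $\Psi$. The coefficient of $t^m$ shows that $\Delta$ is a derivation, so $\Delta=\ad_N$ with $0\ne N\in\n$. Since $2m>2r$, the coefficient of $t^{2m}$ shows that the image of $\ad_N$ is abelian. But by the Jacobson--Morozov theorem, this image contains $N$ and an element $H$ with $[H,N]=2N$. This contradiction shows that all $U_n$ lie in $\PP$.
\end{proof}

We can now put the cases together.

\begin{thm}\label{main}
Consider a parabolic geometry associated to a $|k|$--graded real semisimple Lie algebra $\g$. Assume that $k\le2$, or that $\g_\CC$ has no simple ideal of type $F_4$, $E_6$, $E_7$ or $E_8$ whose depth is $k$. Then any two generalized geodesics with the same $(k+1)$--jet in a point coincide.
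\end{thm}
\begin{proof}
If $k\le2$, then $2(k+1)+1>3k$ and Proposition \ref{adjoint} applies. Otherwise we verify \eqref{goal}, with $j=1$ and $r=k+1$, on each simple ideal of $\g_\CC$. On an ideal of depth less than $k$, the element $W_k$ lies in $\n$. So $W_k\in\p$ forces $W_i=0$ for all $i\ge k$; this is the argument of \cite[Proposition 2.5]{CSZ}. An ideal of depth $k$ is classical or of type $G_2$. If it is critically graded, we use Proposition \ref{critical}. If not, it has a representation of width $k$ by \ref{standard}, and we use Proposition \ref{width}.
\end{proof}

Up to a finite ambiguity, the bound $rj\ge k+1$ holds for all parabolic geometries and all $j$.

\begin{thm}\label{finite}
Consider any $|k|$--graded parabolic geometry on $M$, and let $rj\ge k+1$. Then at most $(2k+1)(4k+1)^{2\dim M-1}$ geodesics of type $\C_{\n_j}$ have a given $r$--jet in a point. In particular, only finitely many generalized geodesics share a $(k+1)$--jet.
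\end{thm}
\begin{proof}
Fix a geodesic $\exp(tY_0)P$ of type $\C_{\n_j}$. Let $\Sigma\subseteq\p_+\times\n_j$ be the set of pairs $(Z,X)$ for which $c^{\exp Z,X}$ has the same $r$--jet. By Lemma \ref{crit}, $\Sigma$ is defined by the conditions
$$
\ad_{Y_0}^i(e^{\ad_Z}X-Y_0)\in\p,\qquad 0\le i<r .
$$
These are polynomial equations of degree at most $2k+1$ in at most $2\dim M$ real variables. A subset of $\R^n$ defined by equations of degree at most $d$ has at most $d(2d-1)^{n-1}$ connected components \cite{M}. Any two points in a component are joined by a continuous semialgebraic path, and such a path is smooth outside a finite set \cite[Chapter 2]{BCR}. So it suffices to show that $c^{\exp Z,X}$ does not change along a smooth path $(Z_s,X_s)$ in $\Sigma$.

Put $b_s=\exp Z_s$ and $Y_s=\Ad_{b_s}X_s$, and let a dot denote $d/ds$. Then
$$
\dot Y_s=\Ad_{b_s}Q_s,\qquad Q_s=\dot X_s+[b_s^{-1}\dot b_s,X_s],
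$$
and $Q_s$ only involves degrees $\le k-j$. By Lemma \ref{crit}, $\ad_{Y_s}^i(Y_{s'}-Y_s)\in\p$ for all $s,s'$ and $i<r$. Differentiating at $s'=s$ and applying $\Ad_{b_s}^{-1}$, we get $\ad_{X_s}^iQ_s\in\p$ for $i<r$. The element $\ad_{X_s}^{r-1}Q_s$ only involves degrees $\le k-rj<0$, so it vanishes. Hence $\ad_{Y_s}^i\dot Y_s\in\p$ for all $i$, and
$$
\exp(-tY_s)\,\frac{\partial}{\partial s}\exp(tY_s)=\int_0^te^{-\tau\ad_{Y_s}}\dot Y_s\,d\tau\in\p .
$$
Thus $\exp(tY_s)P$ is independent of $s$.
\end{proof}

The ambiguity also disappears, for every $\g$, under an assumption on just one of the two geodesics.

\begin{prop}\label{triple}
Let $\g$ be $|k|$--graded. Suppose that $X\in\n$ is a nilpotent member of an $\mathfrak{sl}_2$--triple whose semisimple element lies in $\p$. Then no other generalized geodesic has the same $(k+1)$--jet as $c^{e,X}$.
\end{prop}
\begin{proof}
Let $H\in\p$ be the semisimple element, with $[H,X]=-2X$. Since $\ad_X^{2k+1}=0$, the eigenvalues of $\ad_H$ lie in $[-2k,2k]$. In the notation of \ref{alg}, assume $W_0,\dots,W_k\in\p$, and put $Q=[H,Y]+2Y=[H,W_0]+2W_0$. Then
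\begin{equation}\label{weight}
(-\ad_X)^iQ=(\ad_H+2i+2)W_i ,
\end{equation}
which lies in $\p$ for $i\le k$.

We have $e^{-t\ad_X}Q=\Ad_{u(t)}e^{-t\ad_Y}Q$, where $u(t)=\exp(-tX)\exp(tY)$ has the $(k+1)$--jet of a curve in $P$. So for $n\le k+1$, the elements $\ad_X^iQ$ with $i\le n$ all lie in $\p$ if and only if the elements $\ad_Y^iQ$ with $i\le n$ do. In particular $\ad_Y^kQ\in\p$.

Since $Y$ is nilpotent, $Y\in[Y,\g]$ by the Jacobson--Morozov theorem, and so $Q\in[Y,\g]$. Hence $\ad_Y^kQ$ also lies in $\ad_Y^{k+1}\g\subseteq e^{\ad_Z}\n$. The last space is complementary to $\p$, so $\ad_Y^kQ=0$. The equivalence above for $n=k+1$ now gives $\ad_X^{k+1}Q\in\p\cap\n=0$. As $\ad_H+2k+4$ is invertible, \eqref{weight} shows that $W_{k+1}=0$.
\end{proof}

\section{Sharpness}\label{s5}

Lower bounds can already be read off from homogeneous generators.

\begin{prop}\label{lower}
Let $r\ge1$, $X\in\g_{-j}$ and $Z\in\g_{rj}$, and suppose that $\ad_X^{r+1}Z\ne0$. Then $c^{e,X}$ and $c^{\exp Z,X}$ are different geodesics with the same $r$--jet.
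\end{prop}
\begin{proof}
We have $\exp(-tX)\,c^{\exp Z,X}(t)=\exp(Z(t))P$, where
$$
Z(t)=e^{-t\ad_X}Z=Z_\p(t)+t^{r+1}N+O(t^{r+2}),
$$
with $Z_\p(t)\in\p$, $Z_\p(0)=Z$ and $0\ne N\in\g_{-j}$. The formula for the differential of $\exp$ gives
$$
\exp(Z(t))\exp(-Z_\p(t))=\exp\Bigl(t^{r+1}\sum_{i\ge0}\frac{\ad_Z^iN}{(i+1)!}+O(t^{r+2})\Bigr).
$$
The component of the sum in $\g_{-j}$ is $N$. So $\exp(Z(t))P$ has the $r$--jet, but not the $(r+1)$--jet, of the constant curve.
\end{proof}

\begin{example}
Consider any $|k|$--grading of $\mathfrak{sl}(n,\R)$. It comes from a decomposition of $\R^n$ into $k+1$ blocks, which we number $0,\dots,k$ by decreasing eigenvalue of $E$. Let $1\le j\le k$ and $r=\lfloor k/j\rfloor$. From a basis adapted to the blocks, choose vectors $v_0,\dots,v_r$ with $v_a$ in block number $aj$. Put $Xv_a=v_{a+1}$ for $a<r$ and $Zv_r=v_0$, and let $X$ and $Z$ vanish on all other basis vectors. Then $X\in\g_{-j}$, $Z\in\g_{rj}$, and
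$$
\ad_X^{2r}Z=(-1)^r\binom{2r}rX^rZX^r\ne0 .
$$
Since $r+1\le2r$, Proposition \ref{lower} applies. Together with Theorem \ref{standard}, this shows that the least order which determines the geodesics of type $\C_{\n_j}$ is exactly
$$
\lfloor k/j\rfloor+1=\lceil(k+1)/j\rceil .
$$
For the family of all geodesics it is exactly $k+1$. The same argument works for $\mathfrak{sl}(n,\CC)$ and $\mathfrak{sl}(n,\mathbb H)$.
\end{example}

\begin{example}
Let $\p$ be a minimal parabolic subalgebra of a noncompact real semisimple Lie algebra. For each simple restricted root choose an $\mathfrak{sl}_2$--triple $(X_i^+,H_i,X_i)$ with root vectors $X_i^+\in\g_1$ and $X_i\in\g_{-1}$, and with $H_i$ the coroot. Then $[X_i^+,X_l]=0$ for $i\ne l$, and $2E=\sum c_iH_i$ for some real numbers $c_i$. So $\sum c_iX_i^+$, $2E$ and $X=\sum X_i$ form an $\mathfrak{sl}_2$--triple. Any nonzero $Z\in\g_k$ is a highest weight vector of weight $2k$ for this triple, whence $\ad_X^{k+1}Z\ne0$. By Proposition \ref{lower}, $k$--jets do not determine geodesics. Thus the exact order is $k+1$ whenever Theorem \ref{main} applies. For instance, it is three for strictly pseudoconvex CR structures of every dimension, and six for the Borel subalgebra of split $G_2$.
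\end{example}

\end{document}
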